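\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\QM}{\mathrm{QM}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\OP}{\mathrm{OP}}
\newcommand{\cS}{\mathcal S}
\newcommand{\fz}{\mathfrak z}
\newcommand{\br}{\mathbf r}
\newcommand{\TF}{\mathbb TF}

\title{Tropical mirror symmetry for spin elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

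\begin{abstract}
We establish tropical mirror symmetry for elliptic curves with a spin structure of either parity. The odd elliptic curve is the one target of positive genus to which the degeneration formula of Lee and Parker does not apply. We give a formula for this case and interpret it tropically as a single additional vertex with explicit multiplicity. Using this, we write the generating series of completed cycles spin Hurwitz numbers as finite sums of Feynman integrals. Each integral counts the tropical covers with a fixed underlying graph and is a quasimodular form for $\Gamma_0(2)$. After averaging over the orders of the vertices, each graph contributes a form of pure weight.
\end{abstract}

\maketitle

\section{Introduction}

We study signed counts of covers of an elliptic curve with a theta characteristic. Our aim is to split their generating series into contributions of individual graphs, to compute each contribution as an integral, and to determine its modular behaviour. For unsigned counts this programme is complete. For signed counts it meets an obstacle in the case of most interest, that of the odd theta characteristic.

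\medskip
\noindent\textbf{Ordinary covers: type A.}
Mirror symmetry for an elliptic curve expresses the generating series of its Hurwitz numbers as a sum of Feynman integrals, and this sum is a quasimodular form \cite{Dij,KZ}. B\"ohm, Bringmann, Buchholz and Markwig refined the statement: each integral counts the tropical covers with one given source graph \cite{BBBM}. Completed cycles were included in \cite{BGM}. Goujard and M\"oller proved that the individual integrals are quasimodular \cite{GM1}, and treated pillowcase covers in level two \cite{GM2}. Oberdieck and Pixton showed that averaging over the orders of integration produces a form of pure weight \cite[Appendix A]{OP}.

\medskip
\noindent\textbf{Signed covers: type B.}
Spin Hurwitz numbers weight a cover by the parity of an induced theta characteristic. They first appeared for the odd elliptic curve \cite{EOP}, where they measure the difference between the even and odd components of strata of abelian differentials. A character formula is known for every target \cite{Gun}. The total series of an elliptic curve are averages over strict partitions, whose modular properties were studied in \cite{Wan,EOP}. On the tropical side, Cobigo and Hahn proved two correspondence theorems \cite{CH}. One concerns completed cycles on $\mathbb P^1$, and the other rests on the degeneration formula of Lee and Parker \cite{LP}. Two pieces of the type A picture have had no counterpart.
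\begin{itemize}
\item \textbf{Degeneration.} The formula of \cite{LP} lowers the genus of the target and preserves its parity. There is no odd spin curve of genus $0$, so the odd elliptic curve cannot be reduced. Tropically it remains a vertex of genus one, whose multiplicity is the number one wants to compute.
\item \textbf{Mirror symmetry.} To our knowledge, neither a Feynman integral expansion nor quasimodularity graph by graph was known, for either parity.
\end{itemize}
We supply both.

\subsection{Results}

\subsubsection{Degeneration}
Let $\nu,\nu'$ be odd partitions of $d$ in which the part $w$ occurs $m_w$ and $m'_w$ times. Put
\begin{equation}\label{eq:K}
K(\nu,\nu')=\prod_{w\text{ odd}}\ \sum_{k\geq0}(-1)^{m'_w-k}\,2^{\frac{m_w+m'_w}{2}-k}\,w^k\,k!\binom{m_w}{k}\binom{m'_w}{k}.
\end{equation}
We write $H^{\bullet,p}_h$ for the disconnected spin Hurwitz numbers of a target of genus $h$ and parity $p$.

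\begin{theorem}\label{thm:degeneration}
For $h\geq1$ and odd partitions $\mu^1,\dots,\mu^n$ of $d$, we have
\[
H^{\bullet,1}_h(\mu^1,\dots,\mu^n)=\sum_{\nu,\nu'\in\OP(d)}K(\nu,\nu')\,H^{\bullet,0}_{h-1}(\nu,\nu',\mu^1,\dots,\mu^n).
\]
\end{theorem}

The case $h=1$ is the one excluded in \cite{LP}. With it, every spin Hurwitz number reduces to spin Hurwitz numbers of $\mathbb P^1$.

\subsubsection{Mirror symmetry and quasimodularity}
Fix a parity $p\in\{0,1\}$ and even integers $\br=(r_1,\dots,r_n)$ with $n\geq1$ and $r_i\geq0$. Let $F^p_\br(q)$ be the series of spin Hurwitz numbers of an elliptic curve of parity $p$ with completed cycles $\overline{(r_1+1)},\dots,\overline{(r_n+1)}$ (Definition~\ref{def:F}). Set
\[
V=\{1,\dots,n\}\quad\text{if }p=0,\qquad V=\{0,1,\dots,n\}\quad\text{if }p=1.
\]
To a loopless multigraph $\Gamma$ on $V$ and a total order $\Omega$ of $V$ we attach a series $\TF_{\Gamma,\Omega}$ counting tropical covers (Definition~\ref{def:TF}) and a Feynman integral $I_{\Gamma,\Omega}$ (Definition~\ref{def:I}). Both vanish for all but finitely many $\Gamma$.

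\begin{theorem}[Tropical mirror symmetry]\label{thm:mirror}
For every $\Omega$ we have $F^p_\br=\sum_\Gamma\TF_{\Gamma,\Omega}$. For every $\Gamma$ and $\Omega$ we have $\TF_{\Gamma,\Omega}=I_{\Gamma,\Omega}$.
\end{theorem}

\begin{theorem}[Quasimodularity]\label{thm:qm}
Let $k=\sum_i(r_i+2)$. Each $\TF_{\Gamma,\Omega}$ is a sum of quasimodular forms for $\Gamma_0(2)$ of weights at most $k$. Its part of weight $k$ does not depend on $\Omega$ and equals
\[
\frac1{|V|!}\sum_\Omega\TF_{\Gamma,\Omega}.
\]
In particular, this average has pure weight $k$.
\end{theorem}

Neither the level nor the weight statement can be improved in general. Lower weights do occur for a single order. Single graphs can have level two in the odd case, although the total series has level one by \cite{EOP}. See Section~\ref{sec:closed}.

\medskip
\noindent\textbf{Strategy.}
The two parities differ by the sign $(-1)^{\ell(\lambda)}$ in the character formula. This sign is the eigenvalue of the zero mode of a vertex operator. In bosonic terms that operator is an exponential, so it acts as one more vertex, of unbounded valence. Wick's theorem for traces then produces the tropical covers. All propagators turn out to be derivatives of one elliptic function of weight one, and we evaluate the integrals by iterated residues.

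\subsection{Overview}
Section~\ref{sec:prelim} collects background. In Section~\ref{sec:degeneration} we prove Theorem~\ref{thm:degeneration}. In Section~\ref{sec:tropical} we introduce the tropical count and the Feynman integrals, and prove Theorem~\ref{thm:mirror}. Section~\ref{sec:qm} contains the proof of Theorem~\ref{thm:qm}, followed by closed formulae.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\OP(d)$ and $\SP(d)$ for the sets of odd and of strict partitions of $d$. The length of $\nu$ is $\ell(\nu)$, and $\fz(\nu)=|\Aut\nu|\prod_i\nu_i$. The letter $w$ always denotes a positive odd integer. We put
\[
\cS(u)=\frac{\sinh(u/2)}{u/2}.
\]
Let $\QM=\bigoplus_k\QM_k$ be the ring of quasimodular forms for $\Gamma_0(2)$ with rational Fourier coefficients, graded by weight. For even $k\geq2$ let
\[
G_k(q)=-\frac{B_k}{2k}+\sum_{m\geq1}\frac{m^{k-1}q^m}{1-q^m},\qquad O_k(q)=G_k(q)-2^{k-1}G_k(q^2).
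\]
The series $G_k(q)$, $G_k(q^2)$ and $O_k(q)$ lie in $\QM_k$. The non-constant part of $O_k$ is $\sum_ww^{k-1}q^w/(1-q^w)$.

\subsection{Fock space formalism}
On $\mathcal F=\mathbb R[p_1,p_3,p_5,\dots]$ consider the operators
\[
b_{-w}=\sqrt2\,p_w,\qquad b_w=\frac{w}{\sqrt2}\frac{\partial}{\partial p_w},\qquad[b_w,b_{-w}]=w.
\]
Let $N$ be the degree operator, where $\deg p_w=w$. For an odd partition $\nu$ put $v_\nu=\prod_ib_{-\nu_i}\cdot1$. We use the inner product $\langle v_\nu,v_{\nu'}\rangle=\fz(\nu)\delta_{\nu\nu'}$, for which $b_w$ and $b_{-w}$ are adjoint. Define
\[
X(x)=\sum_{m\in\mathbb Z}X_mx^m=\exp\Big(\sqrt2\sum_w\frac{x^w}{w}b_{-w}\Big)\exp\Big(-\sqrt2\sum_w\frac{x^{-w}}{w}b_w\Big).
\]

\begin{theorem}[\cite{Jin}, {\cite[III.8]{Mac}}]\label{thm:jing}
We have $X_lX_m+X_mX_l=2(-1)^m\delta_{l+m,0}$. For a strict partition $\lambda$ of length $\ell$, the vector $X_{\lambda_1}\cdots X_{\lambda_\ell}\cdot1$ is the Schur $Q$-function $Q_\lambda$. The vectors $e_\lambda=2^{-\ell(\lambda)/2}Q_\lambda$ form an orthonormal basis of $\mathcal F$.
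\end{theorem}

Since $X_0\cdot1=1$ and $X_0$ anticommutes with $X_m$ for $m\neq0$, we get
\begin{equation}\label{eq:parity}
X_0\,e_\lambda=(-1)^{\ell(\lambda)}e_\lambda.
\end{equation}

For odd $k$ let $\mathbf p_k(\lambda)=\sum_i\lambda_i^k-\frac12\zeta(-k)$, as in \cite{EOP}. The next lemma is the bosonic form of the spin cut-and-join operators of \cite{GKL}. We include its proof to fix the normalisation.

\begin{lemma}\label{lem:cutjoin}
Let
\[
Y(u,x)=\exp\Big(\sqrt2\,u\sum_w\cS(wu)x^wb_{-w}\Big)\exp\Big(\sqrt2\,u\sum_w\cS(wu)x^{-w}b_w\Big).
\]
Then $e_\lambda$ is an eigenvector of $\frac14\coth(\frac u2)\,[x^0]Y(u,x)$ with eigenvalue $\frac1{2u}+\sum_{k\text{ odd}}\mathbf p_k(\lambda)\frac{u^k}{k!}$.
\end{lemma}

\begin{proof}
Take $u>0$. Commuting the two inner exponentials gives
\[
X(xe^{u/2})X(-xe^{-u/2})=\exp\Big(2\sum_w\frac{e^{-wu}}{w}\Big)Y(u,x)=\coth(u/2)\,Y(u,x).
\]
For $m>0$ put $N_m=\frac12(-1)^mX_mX_{-m}$. We have $X_{-m}\cdot1=0$. By Theorem~\ref{thm:jing}, $N_m$ therefore fixes $e_\lambda$ if $m$ is a part of $\lambda$, and kills it otherwise. The constant term in $x$ of the left side is
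\[
1+\sum_{m>0}\big(2N_me^{mu}+(2-2N_m)e^{-mu}\big)=\coth(u/2)+4\sum_{m>0}N_m\sinh(mu).
\]
It remains to use $\frac14\coth(\frac u2)=\frac1{2u}-\frac12\sum_{k\text{ odd}}\zeta(-k)\frac{u^k}{k!}$.
\end{proof}

\subsection{Spin Hurwitz numbers and completed cycles}
Let $D$ be a curve of genus $h$ with a theta characteristic $\vartheta$ of parity $p\equiv h^0(D,\vartheta)$. Let $f\colon C\to D$ be a possibly disconnected cover of degree $d$, with odd profiles $\mu^1,\dots,\mu^n$ over fixed points and no other ramification. Its ramification divisor $R_f$ is even, and $\vartheta_f=f^*\vartheta\otimes\mathcal O(R_f/2)$ is a theta characteristic on $C$. One sets
\[
H^{\bullet,p}_h(\mu^1,\dots,\mu^n)=\sum_{[f]}\frac{(-1)^{h^0(C,\vartheta_f)}}{|\Aut f|}.
\]
For $\lambda\in\SP(d)$ and $\mu\in\OP(d)$ define
\[
\chi^\lambda_\mu=\Big\langle Q_\lambda,\prod_ip_{\mu_i}\Big\rangle,\qquad
f_\mu(\lambda)=\frac{d!}{\fz(\mu)}\frac{\chi^\lambda_\mu}{\chi^\lambda_{(1^d)}},\qquad
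c_\lambda=\frac{\chi^\lambda_{(1^d)}}{2^{\ell(\lambda)/2}\,d!}.
\]
The $\chi^\lambda_\mu$ are the spin characters of the Sergeev group up to powers of $2$. In these terms the character formula reads as follows.

\begin{theorem}[\cite{Gun}; \cite{EOP} for $h=p=1$]\label{thm:character}
Define $g$ by $2-2g=d(2-2h)-\sum_i(d-\ell(\mu^i))$. Then
\[
H^{\bullet,p}_h(\mu^1,\dots,\mu^n)=2^{1-g}\sum_{\lambda\in\SP(d)}(-1)^{p\ell(\lambda)}\,c_\lambda^{2-2h}\prod_{i=1}^nf_{\mu^i}(\lambda).
\]
\end{theorem}

For $h=1$, a profile $\mu$ thus contributes the factor $2^{(\ell(\mu)-d)/2}f_\mu(\lambda)$. Inserting the completed cycle $\overline{(r+1)}$ means using $2^{-r/2}\mathbf p_{r+1}(\lambda)/(r+1)$ in its place. This is the convention of \cite{GKL}, with the constant terms of \cite{EOP}.

\begin{definition}\label{def:F}
With both sums running over all strict partitions, we set
\[
F^p_\br(q)=\frac{\displaystyle\sum_\lambda(-1)^{p\ell(\lambda)}q^{|\lambda|}\prod_{i=1}^n2^{-r_i/2}\frac{\mathbf p_{r_i+1}(\lambda)}{r_i+1}}{\displaystyle\sum_\lambda(-1)^{p\ell(\lambda)}q^{|\lambda|}}.
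\]
\end{definition}

The denominator removes unramified components. If the parts of $\mu$ larger than $1$ are fixed and $d$ varies, then $f_\mu$ is a polynomial in $\mathbf p_1,\mathbf p_3,\dots$ \cite{Iva,EOP}. Hence the analogous series for ordinary ramification profiles are linear combinations of $1$ and the $F^p_\br$.

\section{Degenerating odd spin curves}\label{sec:degeneration}

For $h\geq1$ and $(h,p)\neq(1,1)$, the formula of \cite{LP} states that
\[
H^{\bullet,p}_h(\mu^1,\dots,\mu^n)=\sum_{\nu\in\OP(d)}\fz(\nu)H^{\bullet,p}_{h-1}(\nu,\nu,\mu^1,\dots,\mu^n).
\]
Its kernel is the matrix $\langle v_\nu,v_{\nu'}\rangle$. To change the parity we insert $X_0$.

\begin{lemma}\label{lem:kernel}
For $\nu,\nu'\in\OP(d)$ we have $K(\nu,\nu')=\langle v_\nu,X_0v_{\nu'}\rangle$.
\end{lemma}

\begin{proof}
Regard vectors as polynomials in the $b_{-w}$. The second exponential in $X(x)$ replaces $b_{-w}$ by $b_{-w}-\sqrt2x^{-w}$. The adjoint of the first replaces $b_{-w}$ by $b_{-w}+\sqrt2x^w$. So
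\[
\langle v_\nu,X(x)v_{\nu'}\rangle=\prod_w\big\langle(b_{-w}+\sqrt2x^w)^{m_w},(b_{-w}-\sqrt2x^{-w})^{m'_w}\big\rangle.
\]
Expand, using $\langle b_{-w}^k,b_{-w}^l\rangle=w^kk!\,\delta_{kl}$. Every term has degree $|\nu|-|\nu'|=0$ in $x$, and the sum is \eqref{eq:K}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degeneration}]
Let $g$ be the genus of the covers counted on the left. The covers counted by the term $(\nu,\nu')$ on the right have genus $g'$, where $1-g'=1-g+\frac12(\ell(\nu)+\ell(\nu'))$. By the definitions,
\[
2^{\ell(\nu)/2}c_\lambda f_\nu(\lambda)=\frac{\langle e_\lambda,v_\nu\rangle}{\fz(\nu)}.
\]
Theorem~\ref{thm:character} therefore gives
\[
H^{\bullet,0}_{h-1}(\nu,\nu',\mu^1,\dots,\mu^n)=2^{1-g}\sum_{\lambda\in\SP(d)}\frac{\langle e_\lambda,v_\nu\rangle}{\fz(\nu)}\frac{\langle e_\lambda,v_{\nu'}\rangle}{\fz(\nu')}\,c_\lambda^{2-2h}\prod_if_{\mu^i}(\lambda).
\]
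Multiply by $K(\nu,\nu')$ and sum over $\nu,\nu'$. We have $e_\lambda=\sum_\nu\langle e_\lambda,v_\nu\rangle v_\nu/\fz(\nu)$. By Lemma~\ref{lem:kernel} and \eqref{eq:parity}, the two fractions are thus replaced by $\langle e_\lambda,X_0e_\lambda\rangle=(-1)^{\ell(\lambda)}$. The result is the character formula for $H^{\bullet,1}_h$.
\end{proof}

\begin{example}
For $d=3$ we find $K((3),(3))=1$ and $K((3),(1^3))=K((1^3),(3))=-4$. On $\mathbb P^1$, the profiles $(3),(3),(3)$ give $-\frac13$, the profiles $(3),(3),(1^3)$ give $\frac13$, and the profiles $(3),(1^3),(1^3)$ give $0$. Hence $H^{\bullet,1}_1((3))=-\frac13-\frac83=-3$. Indeed, there are three square-tiled surfaces with three squares and a double zero, and all of them are odd.
\end{example}

\section{Tropicalising spin elliptic curves}\label{sec:tropical}

\subsection{Tropical covers}
Fix $p$, $\br$ and a total order $\Omega$ of $V$, written $\prec$. Let $\mathbb E$ be an oriented circle with a base point. Choose further points $y_i$, $i\in V$, which are met in the order $\Omega$ when one starts at the base point.

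\begin{definition}\label{def:cover}
A \emph{tropical spin cover} $\pi$ of $\mathbb E$ is a finite directed graph with vertex set $V$, together with two pieces of data for each edge $e$ from $i$ to $j$: an odd weight $\omega(e)>0$, and a path of positive length from $y_i$ to $y_j$ that follows the orientation of $\mathbb E$. We require the following.
\begin{itemize}
\item At every vertex, the incoming and the outgoing weights have the same sum.
\item For $i\geq1$ we have $\val(i)=r_i+2-2g_i$ for an integer $g_i\geq0$, the genus of $i$.
\item There is no loop at the vertex $0$, which we call the \emph{parity vertex}.
\end{itemize}
The graph may be disconnected and may have isolated vertices. The \emph{degree} of $\pi$ is $\sum_e\omega(e)t(e)$, where $t(e)$ is the number of times the path of $e$ crosses the base point. An automorphism of $\pi$ is a permutation of the edges that preserves weights and paths.
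\end{definition}

All valences are even, because the weights are odd and balanced. There are finitely many covers of each degree.

\begin{definition}\label{def:TF}
The multiplicity of $\pi$ is
\[
\mult(\pi)=\frac1{|\Aut\pi|}\prod_e\omega(e)\prod_{i\in V}m_i.
\]
Here, with products over the half-edges at the vertex in question,
\begin{align}
m_i&=2^{-g_i}\,r_i!\,[u^{2g_i}]\ \frac{\cosh(u/2)}{\cS(u)}\prod_{e}\cS(\omega(e)u)\qquad(i\geq1),\label{eq:mi}\\
m_0&=(-1)^{\mathrm{in}(0)}\,2^{\val(0)/2}\prod_e\frac1{\omega(e)},\label{eq:m0}
\end{align}
and $\mathrm{in}(0)$ is the number of edges entering $0$. The \emph{Feynman graph} of $\pi$ is obtained by deleting all loops and forgetting directions, weights and paths. We set
\[
\TF_{\Gamma,\Omega}(q)=\sum_\pi\mult(\pi)\,q^{\deg\pi},
\]
where $\pi$ runs over the isomorphism classes of covers with Feynman graph $\Gamma$.
\end{definition}

\begin{remark}
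The numbers \eqref{eq:mi} are the vertex multiplicities of \cite{CH}, namely the connected spin Hurwitz numbers of $\mathbb P^1$ with one completed cycle. The new ingredient is \eqref{eq:m0}. The parity vertex is a combinatorial device, and we do not claim that it is dual to a component of a degenerate cover.
\end{remark}

\subsection{Correspondence theorem}
We need the following standard form of Wick's theorem.

\begin{lemma}\label{lem:wick}
For $i\in V$ let $U_i=\exp(\sum_w\alpha_{i,w}b_{-w})\exp(\sum_w\beta_{i,w}b_w)$, with formal variables $\alpha_{i,w}$ and $\beta_{i,w}$. Let $U$ be the product of the $U_i$, in which $U_i$ stands to the right of $U_j$ whenever $i\prec j$. Then
\begin{equation}\label{eq:wick}
\frac{\Tr(q^NU)}{\Tr(q^N)}=\exp\bigg(\sum_w\frac{w}{1-q^w}\Big(\sum_{i\prec j}\alpha_{i,w}\beta_{j,w}+q^w\sum_{j\preceq i}\alpha_{i,w}\beta_{j,w}\Big)\bigg).
\end{equation}
\end{lemma}

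\begin{proof}
Both sides factor over $w$, so fix $w$ and drop it from the indices of $\alpha$ and $\beta$. Moving all $b_w$ to the right gives
\[
U=\exp\Big(w\sum_{i\prec j}\alpha_i\beta_j\Big)e^{\alpha b_{-w}}e^{\beta b_w},\qquad\alpha=\sum_i\alpha_i,\quad\beta=\sum_i\beta_i.
\]
The diagonal entry of $e^{\alpha b_{-w}}e^{\beta b_w}$ at the monomial $b_{-w}^m$ is $\sum_k\binom mk(w\alpha\beta)^k/k!$. Moreover $\sum_m\binom mkq^{wm}=q^{wk}/(1-q^w)^{k+1}$. So the normalised trace of this operator is $\exp(w\alpha\beta q^w/(1-q^w))$. Multiplying the two exponentials gives \eqref{eq:wick}.
\end{proof}

\begin{proposition}\label{prop:correspondence}
We have $F^p_\br=\sum_\Gamma\TF_{\Gamma,\Omega}$.
\end{proposition}

\begin{proof}
Take $U_i=Y(u_i,x_i)$ for $i\geq1$ and, if $p=1$, take $U_0=X(x_0)$. This means
\begin{equation}\label{eq:alphabeta}
\begin{aligned}
\alpha_{i,w}&=\sqrt2\,u_i\cS(wu_i)\,x_i^w,&\beta_{i,w}&=\sqrt2\,u_i\cS(wu_i)\,x_i^{-w}\qquad(i\geq1),\\
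\alpha_{0,w}&=\sqrt2\,x_0^w/w,&\beta_{0,w}&=-\sqrt2\,x_0^{-w}/w.
\end{aligned}
\end{equation}
Computing traces in the basis $e_\lambda$, we obtain from \eqref{eq:parity} and Lemma~\ref{lem:cutjoin} that
\begin{equation}\label{eq:trace}
F^p_\br=\prod_{i=1}^n2^{-r_i/2}r_i!\cdot\big[u_1^{r_1+1}\cdots u_n^{r_n+1}\big]\prod_{i=1}^n\frac{\coth(u_i/2)}4\cdot[x^0]\,\frac{\Tr(q^NU)}{\Tr(q^NX_0^p)},
\end{equation}
where $[x^0]$ takes the constant term in all the $x_i$.

Expand the geometric series in \eqref{eq:wick}. The exponent becomes the sum of $w\,\alpha_{i,w}\beta_{j,w}\,q^{wt}$ over all $(i,j,w,t)$, where $t\geq0$ if $i\prec j$ and $t\geq1$ otherwise. These tuples are exactly the possible edges: an edge goes from $i$ to $j$, has weight $w$, and crosses the base point $t$ times.

If $p=1$, the terms with $i=j=0$ do not involve $x_0$. By Lemma~\ref{lem:wick} for $U_0$ alone, their exponential is $\Tr(q^NX_0)/\Tr(q^N)$. They are therefore cancelled by the denominator of \eqref{eq:trace}.

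What remains is a sum over finite multisets of edges with no loop at $0$, each divided by its number of automorphisms. An edge from $i$ to $j$ carries the monomial $(x_i/x_j)^w$, so $[x^0]$ selects the balanced multisets. Each edge contributes $wq^{wt}$. By \eqref{eq:alphabeta}, the half-edges at $0$ contribute \eqref{eq:m0}. A vertex $i\geq1$ contributes
\[
2^{(\val(i)-r_i)/2}\,r_i!\,\big[u^{r_i+2-\val(i)}\big]\ \frac{u\coth(u/2)}4\prod_e\cS(\omega(e)u).
\]
Since $\frac14u\coth(u/2)=\cosh(u/2)/(2\cS(u))$, this vanishes for $\val(i)>r_i+2$ and equals \eqref{eq:mi} otherwise.
\end{proof}

\subsection{Via Feynman integrals}
From now on let $q=e^{-L}$ with $L>0$. This suffices for identities between convergent power series in $q$. The \emph{spin propagator} is
\[
A(z)=-\sum_{m\in\mathbb Z}\frac1{2\sinh(z+mL)}.
\]
It is odd, has simple poles on $\Lambda=L\mathbb Z+\pi\mathrm i\mathbb Z$, and satisfies $A(z+L)=A(z)$ and $A(z+\pi\mathrm i)=-A(z)$. Expanding each term as a geometric series gives
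\begin{equation}\label{eq:fourier}
A(z)=\sum_w\frac{e^{wz}-q^we^{-wz}}{1-q^w}\qquad(-L<\operatorname{Re}z<0).
\end{equation}
If the term $m=0$ is kept apart, the same computation gives, near $z=0$,
\begin{equation}\label{eq:laurentA}
A(z)=-\frac1{2\sinh z}+2\sum_w\frac{q^w\sinh(wz)}{1-q^w}=-\frac1{2z}+2\sum_{k\geq2\text{ even}}O_k\frac{z^{k-1}}{(k-1)!}.
\end{equation}
With $\partial=d/dz$, define the vertex function and the edge functions
\begin{align*}
W(u)&=\frac1{2u}\exp\Big(4\sum_{k\geq2\text{ even}}O_k\frac{u^k}{k!}\Big),\\
E_{ij}&=2u_iu_j\,\big(\cS(u_i\partial)\cS(u_j\partial)A'\big)(z_i-z_j)&&(1\leq i<j),\\
E_{0j}&=2u_j\,\big(\cS(u_j\partial)A\big)(z_0-z_j)&&(1\leq j).
\end{align*}

For $s\in\mathbb R^V$, let $\langle G\rangle_s$ be the mean value of a function $G$ on the torus given by $\operatorname{Re}z_i=s_i$ and $\operatorname{Im}z_i\in\mathbb R/2\pi\mathbb Z$. Suppose that $G$ is meromorphic, with poles only where some $z_i-z_j$ lies in $\Lambda$. Then we write $\oint_\Omega G=\langle G\rangle_s$ for any $s\in(0,L)^V$ that increases along $\Omega$. By Cauchy's theorem the choice of $s$ does not matter.

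\begin{definition}\label{def:I}
Let $\Gamma$ have $k_{ij}$ edges between $i$ and $j$. Its \emph{Feynman integral} is $I_{\Gamma,\Omega}=\oint_\Omega G_\Gamma$, where
\[
G_\Gamma=\prod_{i=1}^n2^{-r_i/2}r_i!\cdot\big[u_1^{r_1+1}\cdots u_n^{r_n+1}\big]\ \prod_{i=1}^nW(u_i)\prod_{\substack{i,j\in V\\ i<j}}\frac{E_{ij}^{k_{ij}}}{k_{ij}!}.
\]
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:mirror}]
The first assertion is Proposition~\ref{prop:correspondence}. For the second, put $x_i=e^{z_i}$ and sort the terms of the exponent in \eqref{eq:wick} by their endpoints.

\emph{Loops.} The loops at $i\geq1$, together with the factor $\frac14\coth(u_i/2)$ in \eqref{eq:trace}, give the value at $u=u_i$ of
\[
\frac{\coth(u/2)}4\exp\Big(8\sum_w\frac{q^w\sinh^2(wu/2)}{w(1-q^w)}\Big).
\]
This series begins with $1/(2u)$. By \eqref{eq:laurentA} its logarithmic derivative is $2A(u)$. Hence it equals $W(u)$.

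\emph{Edges between $i,j\geq1$.} Say $i\prec j$, and let $z=z_i-z_j$. The two directions together give
\[
2u_iu_j\sum_w\cS(wu_i)\cS(wu_j)\,w\,\frac{e^{wz}+q^we^{-wz}}{1-q^w}.
\]
The functions $\cS$ and $A'$ are even. By \eqref{eq:fourier}, this sum is therefore the Fourier expansion of the edge function of $\{i,j\}$ on the torus of integration.

\emph{Edges at the parity vertex.} If $0\prec j$ and $z=z_0-z_j$, we get
\[
2u_j\sum_w\cS(wu_j)\,\frac{e^{wz}-q^we^{-wz}}{1-q^w},
\]
which is the expansion of $E_{0j}$. If $j\prec0$, we get the negative of the same sum with $z=z_j-z_0$. Since $A$ is odd, this is again $E_{0j}$.

In the proof of Proposition~\ref{prop:correspondence}, the covers with Feynman graph $\Gamma$ thus come from the term $\prod E_{ij}^{k_{ij}}/k_{ij}!$ of the exponential, with arbitrary loops. For each coefficient in the $u_i$, the Fourier series converge absolutely on the torus. So the constant term in $x$ is the mean value, and $\TF_{\Gamma,\Omega}=I_{\Gamma,\Omega}$.
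\end{proof}

\section{Quasimodularity}\label{sec:qm}

\subsection{Iterated residues}
We remove one variable at a time. For a fixed order this is the method of \cite{GM1,GM2,OP}. For the average we use a periodic, non-holomorphic primitive, an idea found in \cite{LZ}.

We need one auxiliary function,
\[
Z(z)=\frac12+\sum_{m\geq0}\frac{q^{2m}e^{2z}}{1-q^{2m}e^{2z}}-\sum_{m\geq1}\frac{q^{2m}e^{-2z}}{1-q^{2m}e^{-2z}}.
\]
It is odd, has simple poles on $\Lambda$, and satisfies $Z(z+\pi\mathrm i)=Z(z)$ and $Z(z+L)=Z(z)-1$. As in \eqref{eq:laurentA}, one finds
\begin{equation}\label{eq:laurentZ}
Z(z)=-\frac1{2z}+\sum_{k\geq2\text{ even}}2^kG_k(q^2)\frac{z^{k-1}}{(k-1)!}.
\end{equation}

\begin{construction}
For a finite non-empty set $V$, let $R_V$ be the polynomial ring over $\QM$ in symbols $A^{(m)}_{ij}$ and $Z^{(m)}_{ij}$, for distinct $i,j\in V$ and $m\geq0$. Exchanging $i$ and $j$ multiplies a symbol by $(-1)^{m+1}$. We grade $R_V$ by giving both symbols weight $m+1$.

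An element $G\in R_V$ defines a meromorphic function, obtained by inserting $A^{(m)}(z_i-z_j)$ and $Z^{(m)}(z_i-z_j)$. It defines a second function $\widehat G$, in which the symbols $Z^{(0)}_{ij}$ are instead replaced by
\[
Z(z_i-z_j)+\frac{s_i-s_j}L,\qquad s_i=\operatorname{Re}z_i.
\]
The function $\widehat G$ has period $L$ in every variable. On each chamber of $(0,L)^V$ where the order of the $s_i$ is fixed, $\langle\widehat G\rangle_s$ is a polynomial in $s$. So we may put
\[
J(G)=L^{-|V|}\int_{(0,L)^V}\langle\widehat G\rangle_s\,ds.
\]
For $|V|\geq2$ and $j\in V$ we use three operators.
\begin{itemize}
\item The $\QM$-linear derivation $D_j$ sends $Z^{(0)}_{ji}$ to $1$ for all $i\neq j$, and kills the other generators. It lowers the weight by one. The translation $z_j\mapsto z_j+L$ acts on $R_V$ as $e^{-D_j}$.
\item Fix any $l\neq j$ and put
\[
T_jG=\sum_{m\geq0}\frac{(-1)^m}{(m+1)!}\big(Z^{(0)}_{jl}\big)^{m+1}D_j^mG.
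\]
The sum is finite, $T_j$ raises the weight by one, and $D_jT_jG=G$ by telescoping.
\item For $i\neq j$, let $\rho_{ji}G\in R_{V\setminus\{j\}}$ be the sum of the residues of $G$ at $z_j=z_i$ and at $z_j=z_i+\pi\mathrm i$. Formally, put $z_j=z_i+t$ or $z_j=z_i+\pi\mathrm i+t$. Expand the symbols with indices $ji$ by \eqref{eq:laurentA} and \eqref{eq:laurentZ}, expand the other symbols involving $j$ by Taylor's formula, and take the coefficient of $t^{-1}$. All these expansions are homogeneous if $t$ has weight $-1$. Hence $\rho_{ji}$ lowers the weight by one.
\end{itemize}
We abbreviate $\rho_j=\sum_{i\neq j}\rho_{ji}$.
\end{construction}

\begin{lemma}\label{lem:recursion}
Let $|V|\geq2$ and $G\in R_V$. Let $j$ be the first element of $\Omega$, and let $\Omega'$ be the induced order on $V\setminus\{j\}$. With $B(y)=y/(e^{-y}-1)=-1+O(y)$, we have
\[
\oint_\Omega G=\oint_{\Omega'}\rho_jT_jB(D_j)G\qquad\text{and}\qquad J(G)=-J(\rho_jT_jG).
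\]
\end{lemma}

\begin{proof}
For the first identity put $H=T_jB(D_j)G$. Then $(e^{-D_j}-1)H=G$. So the mean of $G$ over the circle $\operatorname{Re}z_j=s_j$ is the mean of $H$ over $\operatorname{Re}z_j=s_j+L$ minus its mean over $\operatorname{Re}z_j=s_j$. This difference is the sum of the residues of $H$ between the two circles. Since $s_j<s_i<s_j+L$ for all $i\neq j$, the poles there are $z_i$ and $z_i+\pi\mathrm i$, and the sum is $\rho_jH$.

For the second identity put $H=T_jG$. Fix distinct $s_i\in(0,L)$ for $i\neq j$, and consider $\varphi(s_j)=\langle\widehat H\rangle_s$. The function $\widehat H$ is a polynomial in $s$ with meromorphic coefficients. Away from the values $s_j\equiv s_i\pmod L$, the means of these coefficients are locally constant. So
\[
\varphi'(s_j)=\frac1L\big\langle\widehat{D_jH}\big\rangle_s=\frac1L\big\langle\widehat G\big\rangle_s.
\]
When $s_j$ increases through $s_i$, the function $\varphi$ jumps by the mean of the residues at $z_i$ and $z_i+\pi\mathrm i$. In computing these residues the added real constants are frozen at $s_j=s_i$. There the constant added to $Z^{(0)}_{ji}$ is zero. For $l\neq i,j$, the constant added to $Z^{(0)}_{jl}$ equals the one added to $Z^{(0)}_{il}$. The jump is therefore $\langle\widehat{\rho_{ji}H}\rangle$.

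As $\varphi$ has period $L$, its jumps and the integral of its derivative over a period add up to zero. Averaging over the remaining $s_i$ gives $J(G)+J(\rho_jH)=0$.
\end{proof}

\begin{proposition}\label{prop:weight}
If $G\in R_V$ has weight $k$, then $J(G)\in\QM_k$. For every order $\Omega$ we have
\[
\oint_\Omega G-J(G)\in\bigoplus_{l<k}\QM_l.
\]
\end{proposition}

\begin{proof}
We use induction on $|V|$. For $|V|=1$ we have $R_V=\QM$, and both integrals equal $G$. For $|V|\geq2$, the element $-\rho_jT_jG$ of $R_{V\setminus\{j\}}$ has weight $k$. It differs from $\rho_jT_jB(D_j)G$ by terms of smaller weight. Apply Lemma~\ref{lem:recursion}, and then the induction hypothesis to each homogeneous component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qm}]
Give each $u_i$ weight $-1$. Then $W(u_i)$ is homogeneous of weight $1$, and every edge function is homogeneous of weight $0$. So $G_\Gamma\in R_V$ has weight $k=\sum_i(r_i+2)$. It does not involve $Z$, and hence $\widehat{G_\Gamma}=G_\Gamma$. The $|V|!$ chambers of $(0,L)^V$ have equal volume, which gives
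\[
J(G_\Gamma)=\frac1{|V|!}\sum_\Omega I_{\Gamma,\Omega}.
\]
The theorem now follows from Proposition~\ref{prop:weight} and Theorem~\ref{thm:mirror}.
\end{proof}

\subsection{Application: Closed formulae}\label{sec:closed}
Write $\mathsf D=q\,d/dq$. We first treat one completed $3$-cycle on the odd elliptic curve. Let $\Gamma_m$ be the graph with $m$ edges between the vertices $0$ and $1$, and take $0\prec1$.

\begin{proposition}
For $p=1$ and $\br=(2)$, the non-zero contributions are
\begin{align*}
\TF_{\Gamma_0,\Omega}&=\tfrac16\big(G_4(q)-2G_4(q^2)\big)&&=-\tfrac1{1440}+\tfrac16q+\tfrac76q^2+\tfrac{14}3q^3+\cdots,\\
\TF_{\Gamma_2,\Omega}&=-4O_2\big(G_2(q)-G_2(q^2)\big)-\tfrac16\mathsf DO_2&&=-\tfrac13q-\tfrac{14}3q^2-\tfrac{44}3q^3+\cdots,\\
\TF_{\Gamma_4,\Omega}&=-\tfrac16G_4(q)-\TF_{\Gamma_0,\Omega}-\TF_{\Gamma_2,\Omega}&&=2q^2+\tfrac{16}3q^3+\cdots.
\end{align*}
In particular, $\TF_{\Gamma_0,\Omega}$ is not of level one.
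\end{proposition}

\begin{proof}
In Definition~\ref{def:F}, a given part $m$ occurs with relative weight $q^m/(1+q^m)$ for $p=0$, and $-q^m/(1-q^m)$ for $p=1$. This gives
\[
F^0_{(2)}=\tfrac16\big(G_4(q)-2G_4(q^2)\big),\qquad F^1_{(2)}=-\tfrac16G_4(q).
\]
In $\Gamma_0$ the parity vertex is isolated, so this graph contributes $F^0_{(2)}$. That series is a modular form of weight $4$ which is not a multiple of $G_4(q)$.

Next, $W=\frac1{2u}(1+2O_2u^2+\cdots)$ and $E_{01}=2uA+\frac1{12}u^3A''+\cdots$. Hence
\[
G_{\Gamma_2}=2O_2A^2+\tfrac1{12}AA'',\qquad G_{\Gamma_4}=\tfrac13A^4.
\]
By \eqref{eq:fourier},
\[
\oint_\Omega A^2=-2\sum_w\frac{q^w}{(1-q^w)^2}=-2\big(G_2(q)-G_2(q^2)\big),\qquad\oint_\Omega AA''=-2\,\mathsf DO_2.
\]
This gives the second formula. The third follows from Theorem~\ref{thm:mirror}, because the valence of the vertex $1$ is even and at most $4$.
\end{proof}

As an independent check, \eqref{eq:fourier} gives $\oint_\Omega A^4=6q^2/(1-q)^4-8q^3+O(q^4)=6q^2+16q^3+O(q^4)$. This agrees with the third line.

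\begin{example}
Let $p=0$ and $\br=(0,0,0,0)$, and let $\Gamma$ be a $4$-cycle. Then $G_\Gamma$ is the product of $A'$ over the four edges. The constant term forces all four weights to be equal. If $\Omega$ runs around the cycle, which is the case for $8$ of the $24$ orders, then
\[
\TF_{\Gamma,\Omega}=\sum_ww^4\frac{q^w+q^{3w}}{(1-q^w)^4}=\frac13\big(\mathsf D^3O_2+2\,\mathsf DO_4\big).
\]
For the other $16$ orders,
\[
\TF_{\Gamma,\Omega}=\sum_ww^4\frac{2q^{2w}}{(1-q^w)^4}=\frac13\big(\mathsf D^3O_2-\mathsf DO_4\big).
\]
Both series mix the weights $8$ and $6$. The average over all orders is $\frac13\mathsf D^3O_2$, of pure weight $8$, as Theorem~\ref{thm:qm} asserts.
\end{example}

\end{document}
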